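\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hR}{\widehat R}
\newcommand{\hJ}{\widehat J}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\uth}{\underline\theta}
\newcommand{\uph}{\underline\varphi}
\newcommand{\uS}{\underline S}
\newcommand{\uF}{\underline F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{\bf A Short Proof of the Universal Vertex-IRF Transformation\\ for Quantum Affine Algebras}
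\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buffenoir, Roche and Terras which relates the Vertex and IRF dynamical cocycles of a quantum affine algebra by a universal gauge transformation. Their coBoundary equation is shown to be equivalent to a zero curvature condition, and this condition to its term of lowest degree. For $U_q(A_r^{(1)})$ that term is checked by computing one commutator. No root vectors and no representations are used. We also make explicit a normalisation which the original statement requires.
\end{abstract}

\section{Introduction}

The elliptic solutions of the Yang-Baxter equation come in two forms. The Vertex form, due to Baxter and Belavin, is not invariant under the Cartan subalgebra. The Interaction-Round-a-Face (IRF) form has this invariance, but satisfies the dynamical Yang-Baxter equation \cite{Fe}. The two are related by a dynamical gauge transformation, found by Baxter for the 8-Vertex model \cite{Bax} and by Jimbo, Miwa and Okado in higher rank \cite{JMO}.

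Both forms lift to $U_q(A_r^{(1)})$. They are obtained in \cite{JKOS} by twisting the universal $R$-matrix with two dynamical cocycles, $J(x)$ of Vertex type and $\uF(x)$ of IRF type; see also \cite{ABRR,ESS}. A lift of the gauge transformation is an element $M(x)$ which solves the \emph{generalized Quantum Dynamical coBoundary equation}
\begin{equation}\label{cob}
 \Delta(M(x))\,J(x)=\uF(x)\,M_1(xq^{h_2})\,M_2(x).
\end{equation}
In finite type this equation was solved for $sl(2)$ in \cite{Bab} and for $sl(r+1)$ in \cite{BRT1}. General Vertex-IRF transformations are studied in \cite{EN}, and a categorical construction in the rational $gl(N)$ case is given in \cite{Kal}.

The affine case was settled by Buffenoir, Roche and Terras \cite{BRT2} in two steps. Their main theorem (Theorem 5 of the arXiv version, to which we refer throughout) concerns a general pair of Vertex and IRF cocycles. It builds $M(x)$ from two triangular elements $C^\pm$, subject to a coproduct rule, a shift rule and a ``hexagonal relation''. They then construct $C^\pm$ for $A_r^{(1)}$ and verify the hexagonal relation. This verification needs affine root vectors, closed formulas for $C^\pm$, tensor products of evaluation representations and a result of Etingof and Kazhdan. We know of no other proof.

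We reprove both steps from three observations.
\begin{enumerate}
\item The coproduct of each triangular factor of $M(x)$ is the product of the successive images of one element under one map.
\item The hexagonal relation is a zero curvature condition on the lattice $\mathbb N^2$, and \eqref{cob} compares the two boundary paths of a large rectangle.
\item The hexagonal relation is multiplicative in each tensor factor, so that only its terms in $e_i\otimes f_j$ need to be checked.
\end{enumerate}
The argument also shows that the hexagonal relation is necessary, and it removes the non-degeneracy hypothesis of \cite{BRT2}. One correction is needed. The proof in \cite{BRT2} uses a normalisation, \eqref{norm} below, which holds in the application made there but is not among the listed hypotheses. We prove that under these hypotheses \eqref{cob} holds exactly when the normalisation does.

The form of $M(x)$, the hexagonal relation and the linear equations behind Lemmas \ref{Lplus} and \ref{Lminus} come from \cite{BRT1,BRT2}. So does the use of Sevostyanov's characters \cite{Sev}. A coproduct recursion close to Lemma \ref{Lmult} serves in \cite{BRT2} to pass from one evaluation representation to several. The Cartan twist is Reshetikhin's \cite{Res}, and the zero curvature condition has the form familiar from the quantum KZ equations \cite{FR}. No result of \cite{BRT1,BRT2} is used in the proofs.

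Sections 2 and 3 fix the setting. Section 4 proves the general theorem and Section 5 treats $A_r^{(1)}$. The Appendix deals with the normalisation.

\section{Preliminaries on Quantum Affine Algebras}

\subsection{Definitions and $R$-matrix}

Let $\g$ be simply laced, of finite or untwisted affine type, and let $0<|q|<1$. We identify $\h$ with $\h^*$ by the invariant form, so that $(\alpha_i,\alpha_j)=a_{ij}$. Let $(h_\nu)$ be the basis of $\h$ made of the $\alpha_i$ and, in the affine case, of $d$. Let $(\zeta^\nu)$ be the dual basis. The Drinfeld-Jimbo algebra $U_q(\g)$ is graded by $\deg e_i=-\deg f_i=1$, and
\[
 \Delta(e_i)=e_i\otimes q^{\alpha_i}+1\otimes e_i,\qquad
 \Delta(f_i)=f_i\otimes1+q^{-\alpha_i}\otimes f_i .
\]
As in \cite{BRT2}, we adjoin the Cartan elements $q^{hh'}$ and, in tensor powers, the \emph{bicharacters} $q^t$ with $t\in\h\otimes\h$. We view $t$ as a bilinear form. If $v$ has weight $\beta$, then $\Ad_{q^t}(v\otimes1)=v\otimes q^{t(\beta,\cdot)}$. It follows that, for a bicharacter $\Phi$, both $\Phi_{13}\Phi_{23}$ and $\Phi_{31}\Phi_{32}$ commute with any $X_{12}$ of total weight zero.

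The universal $R$-matrix \cite{KT,Dam} is $R=K\hR$, where $K=q^{\sum_\nu h_\nu\otimes\zeta^\nu}$ and
\[
 \hR=1+(q-q^{-1})\sum_ie_i\otimes f_i+\cdots
\]
is a series of weight zero in $U_q(\fn_+)\otimes U_q(\fn_-)$. It is invariant under diagram automorphisms, and
\begin{equation}\label{qt}
 R\,\Delta(v)=\Delta(v)_{21}\,R,\qquad(\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12}.
\end{equation}
The following standard fact expresses the non-degeneracy of the Hopf pairing (compare \cite[Ch.~1]{Lus}).

\begin{lemma}\label{Lprim}
Let $v\in U_q(\fb_\pm)$ have degree $\pm m$ with $m\ge2$. If each component of $\Delta(v)$ has degree zero in one of the two factors, then $v=0$. The same holds in the presence of further tensor factors.
\end{lemma}

\begin{proof}
Cartan coefficients and further tensor factors can be factored out, and the two signs are symmetric. So let $v\in U_q(\fn_+)$ have weight $\beta$. Then \eqref{qt} reads
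$\hR\,(v\otimes q^\beta+1\otimes v)=(v\otimes q^{-\beta}+1\otimes v)\,\hR$.
The part of degree $1$ in the first factor shows that $v$ commutes with all the $f_i$. The part of degree $m$ then gives $v\otimes(q^\beta-q^{-\beta})=0$.
\end{proof}

\subsection{Completions}

The dynamical variable is $x=(x_\nu)$. For $\xi\in\h$ put $x^\xi=\prod_\nu x_\nu^{(\zeta^\nu,\xi)}$, so that $x^{\alpha_i}=x_i$. The shift $x\mapsto xq^{h_2}$ multiplies $x^\xi$ by $q^\xi$ placed in the second factor. The \emph{order} of $x^\xi$ is the real part of the sum of its exponents.

A \emph{coefficient} is a formal sum of monomials $x^\xi$ multiplied by Cartan elements, with finitely many terms below any given order. A \emph{series} is an arbitrary sum $\sum f\,h\,e$, where $f$ and $e$ run over homogeneous bases of $U_q(\fn_-)^{\otimes k}$ and $U_q(\fn_+)^{\otimes k}$, and the $h$ are coefficients. Limits are taken coefficient by coefficient with respect to the order; this is how infinite products are read in \cite{BRT2}. Products run from left to right, and we omit the argument $x$ when it is not shifted.

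Series can be multiplied when each tensor factor stays in a fixed Borel subalgebra. For two factors we use three algebras of series:
\begin{itemize}
\item $\mathbb B$: there is no $f_i$ in the first factor and no $e_i$ in the second.
\item $\mathbb A_+$: there is no $f_i$ in the first factor and, for each degree of that factor, a bounded number of $f_i$ in the second.
\item $\mathbb A_-$: there is no $e_i$ in the second factor and, for each degree of that factor, a bounded number of $e_i$ in the first.
\end{itemize}
The space of all series is a bimodule, with $\mathbb A_-$ acting on the left and $\mathbb A_+$ on the right. Indeed, moving an $e_i$ past an $f_j$ removes at most one of each, so every coefficient of such a product is a finite sum. Let $\pi_k$ be the projection on degree zero in the $k$-th factor. Then $\pi_1$ is an algebra morphism on $\mathbb A_+$ and $\mathbb B$, and $\pi_2$ is one on $\mathbb A_-$ and $\mathbb B$.

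\section{Preliminaries on Dynamical Quantum Groups}

\subsection{Translation data and their coCycles}

We recall the axioms of \cite{BRT2}, leaving out the conditions on effective dynamics and non-degeneracy, which we shall not need. In them $v$ is an arbitrary element of the relevant Borel subalgebra.

\begin{definition}
A \emph{generalized translation datum} consists of bicharacters $\varphi^0,\varphi^\pm,S$ and of degree preserving algebra endomorphisms $\theta^\pm=\theta^\pm_{[x]}$ of $U_q(\fb_\pm)$. These depend polynomially on powers of $x$ and act on the Cartan part through constant linear maps of $\h$. With $G=K\,S_{12}\,S_{21}^{-1}$, one requires:
\begin{itemize}
\item[\rm(T1)] $\theta^\pm_{[xq^{h_2}]1}=\Ad_{\varphi^0}^{\mp1}\circ\theta^\pm_1$;
\item[\rm(T2)] $\theta_1^+(\hR)=\Ad_{\varphi^0}\theta_2^-(\hR)$, \ $\theta_1^+(\varphi^0)=\theta_2^-(\varphi^0)=\varphi^0$, \ $\theta_1^+(S)=\theta_2^-(S)$;
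\item[\rm(T3)] $G_{21}\,\theta_1^+(G)\,\varphi^0$ commutes with $\theta^+(v)\otimes1$;
\item[\rm(T4)] $(\theta^\pm\theta^\mp-\id)(\h)$ commutes with $\theta^\pm(v)$;
\item[\rm(T5)] $\Delta\circ\theta^\pm=\Ad_{\varphi^\pm}\circ(\theta^\pm\otimes\theta^\pm)\circ\Delta$.
\end{itemize}
The datum is of \emph{restricted Vertex type} if {\rm(V)} holds, and of \emph{restricted IRF type} if {\rm(I)} holds:
\begin{itemize}
\item[\rm(V)] $\varphi^0$ commutes with $1\otimes U_q(\g)$, and both $\varphi^+$ and $K^{-1}(\theta^+\otimes\theta^+)(K)\,\varphi^+_{21}$ commute with $1\otimes\theta^+(v)$;
\item[\rm(I)] $\theta^\pm$ fix $\h$, and both $(\varphi^0)^{-1}\varphi^-$ and $(\varphi^0)^{-1}\varphi^-_{21}$ commute with $\theta^-(v)\otimes1$.
\end{itemize}
The \emph{coCycle} of the datum is $S\prod_{k\ge1}(\theta_2^-)^k(S^{-1}\hR S)$.
\end{definition}

We fix a restricted Vertex datum, with coCycle $J$, and a restricted IRF datum, written with underlined letters, with coCycle $\uF$. The maps $\uth^\pm$ preserve weights, so $\uF$ has weight zero. Write $G=q^g$ and
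\[
 \lambda_i=g(\cdot,\alpha_i),\qquad\mu_i=g(\alpha_i,\cdot).
\]
Since $GG_{21}=K^2$, we have $\lambda_i+\mu_i=2\alpha_i$.

\begin{lemma}\label{Lconv}
The elements $(\theta^+)^k(e_i)$ and $(\uth^-)^k(f_i)$ tend to $0$ as $k\to\infty$. Moreover $K^2\uph^0$ commutes with $\uth^-(v)\otimes1$.
\end{lemma}

\begin{proof}
Let $\varphi^0=q^\phi$ and suppose that $e_j$ occurs in $\theta^+(e_i)$. Then $\alpha_j\circ\theta^+=\alpha_i$ on $\h$, so (T3) gives $-\phi(\alpha_j,\cdot)=\lambda_j+\mu_i$. By (T1), the coefficient of $e_j$ is $x^{\lambda_j+\mu_i}$ times a Cartan element. Under iteration each intermediate index $l$ contributes $\lambda_l+\mu_l=2\alpha_l$, so the terms of $(\theta^+)^k(e_i)$ have order $2k+O(1)$.

For the IRF datum, (T3) says that $K^2\uph^0$ commutes with $\uth^+(e_i)\otimes1$. By (T2), $\uth^+(e_i)\otimes f_i=\Ad_{\uph^0}(e_i\otimes\uth^-(f_i))$. So if $\uth^-(f_i)\ne0$, then $K^2\uph^0$ commutes with all elements of weight $\pm\alpha_i$ in the first factor. This is the last claim. With (T1), it shows that $\uth^-(f_i)$ is $x_i^2$ times an element independent of $x$.
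\end{proof}

\subsection{Twisting by $S$}

Put
\[
 \Delta_S=\Ad_S^{-1}\circ\Delta,\qquad \sR=S^{-1}\hR S,\qquad \tau(X)=G^{-1}X_{21}G,\qquad
 a=\Ad_{\varphi^0}^{-1}\circ\theta_1^+,\qquad b=\uth_2^- .
\]
As $S_{21}^{-1}RS=G\sR$, the relations \eqref{qt} become
\begin{gather}
 \sR\,\Delta_S(v)=\tau(\Delta_S(v))\,\sR,\label{Rint}\\
 (\Delta_S\otimes\id)\sR=\Ad_{G_{21}}(\sR_{13})\,\sR_{23},\qquad
 (\id\otimes\Delta_S)\sR=\Ad_{G_{12}}^{-1}(\sR_{13})\,\sR_{12}.\label{Rcop}
\end{gather}
The maps $a$ and $b$ commute. By (V), (T1) and (T3) respectively,
\begin{equation}\label{arules}
 a(v_2)=v_2,\qquad a\big(v_1(xq^{h_2})\big)=(\theta^+v)_1(xq^{h_2}),\qquad
 a\big(\Ad_G^{-1}v_1\big)=\Ad_{G_{21}}(\theta^+v)_1 .
\end{equation}
Lemma \ref{Lconv} gives
\begin{equation}\label{limits}
 a^k(X-\pi_1X)\to0\quad(X\in\mathbb A_+\text{ or }\mathbb B),\qquad
 b^k(X)\to\pi_2X\quad(X\in\mathbb A_-\text{ or }\mathbb B),
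\end{equation}
and shows that all the infinite products in this article converge. By (T2), $a(\sR)=\theta_2^-(\sR)$ and $a$ commutes with $\theta_2^-$. The coCycles are therefore given by
\[
 \hJ:=S^{-1}J=\prod_{k\ge1}a^k(\sR),\qquad \sF:=S^{-1}\,\uF\,\uS^{-1}S=\prod_{k\ge1}b^k(\sR).
\]
In particular $\hJ=a(\sR\hJ)$ and $\sF=b(\sR\sF)$. Both have total degree zero, so they lie in $\mathbb A_+\cap\mathbb A_-$.

\section{Gauss Decomposition of the coBoundary}

Let $C^\pm$ be series in $U_q(\fb_\pm)$ with constant term $1$. Let $M^0$ be an invertible Cartan element, which may contain powers $x_\nu^h$, such that
\begin{equation}\label{M0}
 \Delta(M^0)=\uS\,S^{-1}M^0_1(xq^{h_2})\,M^0_2 .
\end{equation}
Define
\begin{equation}\label{Mdef}
 M^+=\prod_{k\ge0}(\theta^+)^k(C^+),\qquad M^-=\prod_{k\ge0}(\uth^-)^k(C^-)^{-1},\qquad M=M^0\,(M^-)^{-1}M^+,
\end{equation}
and put
\[
 \sP=C_1^+(xq^{h_2}),\qquad\sQ=(C_2^-)^{-1}.
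\]
We write $\sP^{[1]},\sQ^{[1]},\sR^{[1]}$ for the components of bidegrees $(1,0)$, $(0,-1)$, $(1,-1)$ respectively.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{gl}
 \Delta_S(C^\pm)=C_1^\pm(xq^{h_2})\,C_2^\pm .
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $M$ solves the coBoundary equation \eqref{cob};
\item[\rm(ii)] the hexagonal relation $\sP\,a(\sR)\,\sQ=\sQ\,b(\sR)\,\sP$ holds;
\item[\rm(iii)] $[\sP^{[1]},\sQ^{[1]}]=b(\sR^{[1]})-a(\sR^{[1]})$.
\end{itemize}
\end{theorem}

The proof takes the next two subsections. We first note that \eqref{gl} determines the dependence of $C^\pm$ on $x$. Apply $\pi_1$ to \eqref{Rint} with $v=C^+$, and $\pi_2$ to \eqref{Rint} with $v=C^-$. This gives $C_2^+=\tau(C_1^+(xq^{h_2}))$ and $C_1^-(xq^{h_2})=\tau(C_2^-)$, that is,
\begin{equation}\label{shift}
 C_1^+(xq^{h_2})=\Ad_{G_{21}}(C_1^+),\qquad C_1^-(xq^{h_2})=\Ad_G^{-1}(C_1^-).
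\end{equation}

\subsection{The coBoundary equation as a zero curvature condition}

Let $N=(M^-)^{-1}M^+$. The element $\Delta(M^0)$ commutes with $\uF$, and $M_2^0$ commutes with $N_1(xq^{h_2})$. By \eqref{M0}, equation \eqref{cob} is thus equivalent to $\Delta_S(N)\,\hJ=\sF\,N_1(xq^{h_2})\,N_2$. Multiplying by $\Delta_S(M^-)$ on the left and by $(M_2^+)^{-1}$ on the right, we bring it to the form
\begin{equation}\label{cob2}
 X^+=X^-\cdot M_1^+(xq^{h_2})\,(M_2^-)^{-1},
\end{equation}
where
\[
 X^+=\Delta_S(M^+)\,\hJ\,(M_2^+)^{-1}\in\mathbb A_+,\qquad
 X^-=\Delta_S(M^-)\,\sF\,M_1^-(xq^{h_2})^{-1}\in\mathbb A_- .
\]
The next two lemmas express $X^\pm$ through $\sA=\sP\,a(\sR)$ and $\sB=\sQ\,b(\sR)$.

\begin{lemma}\label{Lplus}
$X^+=\prod_{k\ge0}a^k(\sA)$.
\end{lemma}

\begin{proof}
Put $j(v)=\Ad_{G_{21}}(v_1)$. By (T5), $\Delta_S\circ\theta^+=\Theta\circ\Delta_S$, where
\[
 \Theta=\Ad_{\varphi^+\Psi}\circ(\theta^+\otimes\theta^+),\qquad \Psi=S^{-1}(\theta^+\otimes\theta^+)(S).
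\]
By (T2) we have $\Psi=S^{-1}\,\theta_2^+\theta_2^-(S)$, which commutes with $1\otimes\theta^+(v)$ by (T4). Also
\[
 \varphi^+\Psi\,(\theta^+\otimes\theta^+)(G_{21})=G_{21}\cdot\Psi_{21}\cdot K^{-1}(\theta^+\otimes\theta^+)(K)\,\varphi^+ .
\]
Hence (V) gives $\Theta(v_2)=(\theta^+v)_2$ and $\Theta(j(v))=j(\theta^+v)$. Writing $C^{[k]}=(\theta^+)^k(C^+)$, we obtain from \eqref{gl} and \eqref{shift}
\[
 \Delta_S(M^+)=j(C^{[0]})\;C^{[0]}_2\;j(C^{[1]})\;C^{[1]}_2\cdots .
\]
By \eqref{arules}, the map $a\tau$ sends $j(v)$ to $v_2$ and $v_2$ to $j(\theta^+v)$. It therefore sends each factor of this product to the next, and $\Delta_S(M^+)=\sP\cdot a\tau(\Delta_S(M^+))$. With \eqref{Rint} and $\hJ=a(\sR\hJ)$, this yields $X^+=\sA\,a(X^+)$. The product also shows that $\pi_1X^+=1$. Iterate, and use \eqref{limits}.
\end{proof}

\begin{lemma}\label{Lminus}
$X^-=\prod_{k\ge0}b^k(\sB)$.
\end{lemma}

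\begin{proof}
Since $\uth^-$ fixes $\h$, we have $(b\tau)^2=\Ad_K^{-2}\circ(\uth^-\otimes\uth^-)$. By (I) and Lemma \ref{Lconv}, $K^2\uph^-$ commutes with the image of $\uth^-\otimes\uth^-$. Thus (T5) reads $\Delta_S\circ\uth^-=(b\tau)^2\circ\Delta_S$. By \eqref{shift} we have $b\tau(\sQ)=C_1^-(xq^{h_2})^{-1}$, so \eqref{gl} reads $\Delta_S(C^-)^{-1}=\sQ\cdot b\tau(\sQ)$. Therefore
\[
 \Delta_S(M^-)=\prod_{k\ge0}(b\tau)^k(\sQ)=\sQ\cdot b\tau(\Delta_S(M^-)).
\]
With \eqref{Rint} and $\sF=b(\sR\sF)$, this yields $X^-=\sB\,b(X^-)$.

The projection $\pi_2$ keeps only the factors with $k$ odd. By (T1) and Lemma \ref{Lconv}, $(b\tau)^2$ sends $v_1(xq^{h_2})$ to $(\uth^-v)_1(xq^{h_2})$, so these factors have product $M_1^-(xq^{h_2})$. Hence $\pi_2X^-=1$, and we iterate as before.
\end{proof}

\begin{proof}[Proof that {\rm(i)} and {\rm(ii)} are equivalent]
By the two lemmas, $X^\pm\in\mathbb B$. So \eqref{cob2} is the identity
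\begin{equation}\label{cob3}
 X^+M_2^-=X^-M_1^+(xq^{h_2})
\end{equation}
in the algebra $\mathbb B$. Since $a(\sQ)=\sQ$ and $b(\sP)=\sP$, multiplying (ii) on the right by $ab(\sR)$ shows that it is equivalent to
\begin{equation}\label{flat}
 \sA\,a(\sB)=\sB\,b(\sA).
\end{equation}

Assume \eqref{flat}. Attach $a^kb^l(\sA)$ and $a^kb^l(\sB)$ to the horizontal and vertical edges of $\mathbb N^2$ which leave $(k,l)$. The product along an increasing path then depends only on its ends, so
\[
 \prod_{m<k}a^m(\sA)\cdot a^k\Big(\prod_{m<l}b^m(\sB)\Big)=\prod_{m<l}b^m(\sB)\cdot b^l\Big(\prod_{m<k}a^m(\sA)\Big).
\]
Let $k\to\infty$, and then $l\to\infty$. By \eqref{limits} we get $X^+\prod_m b^m(\sQ)=X^-\,\pi_2(X^+)$. This is \eqref{cob3}, because $\prod_mb^m(\sQ)=M_2^-$ and $\pi_2(X^+)=\prod_ma^m(\sP)=M_1^+(xq^{h_2})$.

Conversely, let $L$ be the common value in \eqref{cob3}. It is invertible, and $L=\sA\,a(L)=\sB\,b(L)$. Hence $\sA\,a(\sB)\,ab(L)=L=\sB\,b(\sA)\,ab(L)$, which gives \eqref{flat}.
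\end{proof}

\subsection{Reduction of the hexagonal relation to lowest degree}

For $Y\in\mathbb B$ put $\widetilde Y=\Ad_{G_{21}}(Y_{13})$. Call $Y$ \emph{left multiplicative}, respectively \emph{right multiplicative}, if
\[
 (\Delta_S\otimes\id)Y=\widetilde Y\,Y_{23},\qquad\text{respectively}\qquad(\id\otimes\Delta_S)Y=\widetilde Y\,Y_{12}(xq^{h_3}).
\]

\begin{lemma}\label{Lmult}
The elements $\sP\,a(\sR)$ and $\sQ\,b(\sR)\,\sP\,\sQ^{-1}$ are left multiplicative. The elements $\sP\,a(\sR)\,\sQ\,\sP^{-1}$ and $\sQ\,b(\sR)$ are right multiplicative.
\end{lemma}

\begin{proof}
We have $\widetilde\sP=C_1^+(xq^{h_2+h_3})$ by \eqref{shift}, and $\widetilde\sQ=(C_3^-)^{-1}$. So \eqref{gl} says that $\sP$ is left multiplicative and that $\sQ$ is right multiplicative. Conjugation by $\sQ$ preserves left multiplicativity, because $(\Delta_S\otimes\id)\sQ=\widetilde\sQ=\sQ_{23}$. Likewise conjugation by $\sP$ preserves right multiplicativity.

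Let $T$ be $a(\sR)$ or $b(\sR)$. By (T1) and (T2), $T=\theta_2^-(\sR)=\theta^+_{[xq^{h_2}]1}(\sR)$, where $\theta^\pm$ are taken from the corresponding datum. The first expression and \eqref{Rcop} show that $T$ is left multiplicative. Both data satisfy (T3) with the same $G$, since $GG_{21}=K^2$. So $\theta^+_{[xq^{h_2+h_3}]1}$ sends $\Ad_{G_{12}}^{-1}(\sR_{13})$ to $\widetilde T$, and \eqref{Rcop} shows that $T$ is right multiplicative. As $\Ad_{G_{12}}^{-1}(\sR_{13})=\Ad_{G_{32}}(\sR_{13})$, we also get
\begin{equation}\label{Ttilde}
 \widetilde T=\Ad_{G_{32}}\big(T_{13}(xq^{h_2})\big).
\end{equation}

A product $YY'$ of left multiplicative elements is left multiplicative if $Y_{23}$ commutes with $\widetilde{Y'}$. The same holds on the right, with $Y_{12}(xq^{h_3})$ in place of $Y_{23}$. There are four products to consider.
\begin{itemize}
\item $\sP\,a(\sR)$, on the left. By \eqref{shift} and \eqref{Ttilde}, the two elements are the images under $\Ad_{G_{32}}$ of $C_2^+$ and $a(\sR)_{13}(xq^{h_2})$. The second tensor factor of the latter is central, by (T1) and (V).
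\item $b(\sR)\,\sP$, on the left. The element $b(\sR)_{23}$ has weight zero, so it commutes with $C_1^+(xq^{h_2+h_3})$.
\item $a(\sR)\,\sQ$, on the right. The third tensor factor of $a(\sR)_{12}(xq^{h_3})$ is central.
\item $\sQ\,b(\sR)$, on the right. By \eqref{shift}, and because $b(\sR)$ has weight zero, the two elements are the images under $\Ad_{G_{23}}^{-1}$ of $(C_2^-)^{-1}$ and $b(\sR)_{13}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof that {\rm(ii)} and {\rm(iii)} are equivalent]
Let $Z=\sP\,a(\sR)\,\sQ-\sQ\,b(\sR)\,\sP$. Clearly $\pi_1Z=\pi_2Z=0$, and (iii) says that the component of bidegree $(1,-1)$ vanishes. Suppose that $Z\ne0$, and let $Z_0$ be a nonzero component, of bidegree $(m,-n)$ with $m+n$ minimal. It is also such a component of $Z\sQ^{-1}$ and of $Z\sP^{-1}$.

By Lemma \ref{Lmult}, $Z\sQ^{-1}=Y-Y'$, where $Y$ and $Y'$ are left multiplicative with constant term $1$. The lowest terms of
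\[
 (\Delta_S\otimes\id)(Y-Y')=(\widetilde Y-\widetilde{Y'})\,Y_{23}+\widetilde{Y'}\,(Y-Y')_{23}
\]
give $(\Delta_S\otimes\id)Z_0=\widetilde{Z_0}+(Z_0)_{23}$. Hence $m=1$, by Lemma \ref{Lprim}. The same argument for $Z\sP^{-1}$ gives $n=1$. So $Z\ne0$ exactly when (iii) fails, and Theorem \ref{main} is proved.
\end{proof}

\subsection{The statement of Buffenoir, Roche and Terras}

Let $\Gamma^\pm$ be bicharacters, and put $W=S\,\theta_1^+(S)^{-1}$, $\Lambda^+=W\,\theta_1^+(K^{-1}\Gamma^+_{21})$ and $\Lambda^-=K\,\Gamma^-_{21}$. The hypotheses of \cite[Theorem 5]{BRT2} are \eqref{M0} and
\begin{gather}
 \Delta(C^\pm)=\Ad_{\Gamma^\pm}(C_1^\pm)\,\Ad_{\Lambda^\pm}(C_2^\pm),\qquad
 C_1^\pm(xq^{h_2})=\Ad_{S^{-1}\Gamma^\pm}(C_1^\pm),\label{H1}\\
 \Ad_{\Lambda^-}(C_2^-)\,\Ad_{\Gamma^+}(C_1^+)\,W\,a(\hR)=b(\hR)\,\Ad_{\Gamma^+}(C_1^+)\,W\,\Ad_{\theta_1^+(\Lambda^-)}(C_2^-).\label{H2}
\end{gather}
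There $C^\pm$ are allowed to be rational in $x$. The second rule in \eqref{H1} makes each weight component a monomial in $x$, so they are series in our sense.

\begin{corollary}\label{cor}
Under \eqref{M0}, \eqref{H1} and \eqref{H2}, the element $M$ solves \eqref{cob} if and only if
\begin{equation}\label{norm}
 \Ad_{\Lambda^\pm}(C_2^\pm)=\Ad_S(C_2^\pm).
\end{equation}
In particular it does so for the choice $\Gamma^\pm=K^{\pm1}S_{21}$ made in \cite{BRT2}, which gives $\Lambda^\pm=S$.
\end{corollary}

\begin{proof}
Assume \eqref{norm}. Then \eqref{H1} gives \eqref{gl} and $\Ad_{\Gamma^+}(C_1^+)=S\sP S^{-1}$. Applying $\theta_1^+$ to \eqref{norm} gives $\Ad_{\theta_1^+(\Lambda^-)}(C_2^-)=\Ad_{\theta_1^+(S)}(C_2^-)$. Multiplied by $S^{-1}$ on the left and by $\theta_1^+(S)$ on the right, \eqref{H2} becomes $C_2^-\,\sP\,a(\sR)=b(\sR)\,\sP\,C_2^-$, which is (ii). The necessity of \eqref{norm} is proved in the Appendix.
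\end{proof}

\section{The Vertex-IRF Transformation for $U_q(A_r^{(1)})$}\label{Sex}

\subsection{The two data}

Let $\g=A_r^{(1)}$ with $r\ge1$, and read indices modulo $n=r+1$. Put $c=\sum_i\alpha_i$ and $\rho=\sum_{i=0}^r\zeta^i$. Then $\alpha_0,\dots,\alpha_r,\rho$ is a basis of $\h$, with $(\rho,\alpha_i)=1$. We abbreviate $y^\xi=x^\xi q^\xi$.

The \emph{standard IRF datum} is
\[
 \uth^\pm=\Ad_B^{\pm1},\quad B=q^{\sum_\nu h_\nu\zeta^\nu}\prod_\nu x_\nu^{2\zeta^\nu},\qquad
 \uph^+=K^2,\quad\uph^0=\uph^-=K^{-2},\quad\uS=1 .
\]
Its axioms follow from $\Delta(B)=B_1B_2K^2$ and $B_1(xq^{h_2})=B_1K^2$. Explicitly, $\uth^-(f_i)=q^{-2}f_i\,y^{2\alpha_i}$.

Let $\sigma$ be the isometry of $\h$ with $\sigma\alpha_i=\alpha_{i-1}$ and $\sigma\rho=\rho$. The \emph{Belavin-Baxter datum} (the case $\aleph=1$ of \cite{BRT2}) is
\begin{gather*}
 \theta^+(e_i)=x^{2c/n}e_{i-1},\qquad\theta^-(f_i)=y^{2c/n}f_{i+1},\qquad\theta^\pm|_\h=\sigma^{\pm1},\\
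 \varphi^0=q^{-\frac2n\rho\otimes c},\qquad\varphi^+=1,\qquad\varphi^-=\varphi^0\varphi^0_{21},\qquad S=q^s .
\end{gather*}
Here $s$ is any $\sigma$-invariant form such that
\[
 s(\alpha_i,\alpha_j)=\delta_{j,i+1}-\delta_{ij}.
\]
The form chosen in \cite{BRT2} is of this kind, with $s(\alpha_i,\rho)=\frac n2-1$ and $s(\rho,\alpha_i)=-\frac n2$. From $g(\xi,\eta)=(\xi,\eta)+s(\xi,\eta)-s(\eta,\xi)$ we find
\begin{equation}\label{key}
 (\lambda_i,\alpha_j)=2\delta_{ij}-2\delta_{j,i+1},\qquad\lambda_i+\mu_i=2\alpha_i,\qquad\lambda_i+\mu_{i+1}=\tfrac2n\,c .
\end{equation}
The last identity is checked by pairing with the $\alpha_j$, which gives $0$, and with $\rho$, which gives $2$. It is precisely axiom (T3). The other axioms follow directly from the centrality of $c$ and the invariance of $K$, $\hR$ and $S$ under the rotation.

\subsection{Sevostyanov's characters}

For $t\in\h\otimes\h$, let $\mathcal E^t$ and $\mathcal F^t$ be the algebras generated respectively by
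\[
 E_i^t=q^{t(\cdot,\alpha_i)}e_i\qquad\text{and}\qquad F_i^t=f_i\,q^{-t(\alpha_i,\cdot)} .
\]
If $e$ and $f$ have weights $\beta$ and $-\beta$, then $q^{-t}(e\otimes f)\,q^t=q^{t(\cdot,\beta)}e\otimes f\,q^{-t(\beta,\cdot)}$. Hence $q^{-t}\hR\,q^t$ is a series in $\mathcal E^t\otimes\mathcal F^t$, beginning with $1+(q-q^{-1})\sum_iE_i^t\otimes F_i^t$.

These algebras are $U_q(\fn_\pm)$ with the product twisted by $t$. They are thus defined by the Serre relations with the $k$-th term multiplied by $q^{\pm k\omega_{ij}}$, where $\omega_{ij}=t(\alpha_i,\alpha_j)-t(\alpha_j,\alpha_i)$. Now, for $m=1-a_{ij}$,
\[
 \sum_{k=0}^m(-1)^k\begin{bmatrix}m\\k\end{bmatrix}_qw^k=\prod_{l=0}^{m-1}\big(1-q^{m-1-2l}w\big).
\]
So if $\omega_{ij}\in\{a_{ij},a_{ij}+2,\dots,-a_{ij}\}$ for all $i\ne j$, both algebras have characters with arbitrary values on the generators \cite{Sev}. This is the case for $t=s$ and for $t=s-g$, where $\omega_{ij}=\pm(\delta_{j,i+1}-\delta_{j,i-1})$.

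Fix $z\in\mathbb C^\times$, and define characters $\epsilon^+$ of $\mathcal F^s$ and $\epsilon^-$ of $\mathcal E^{s-g}$ by
\[
 \epsilon^+(F_i^s)=\frac{z\,x^{\lambda_i}}{q-q^{-1}},\qquad\epsilon^-(E_i^{s-g})=-\frac{(qz)^{-1}x^{\mu_i}}{q-q^{-1}} .
\]

\subsection{The solution}

\begin{theorem}\label{affine}
Let $\uF$ be the standard IRF coCycle and $J$ the Belavin-Baxter coCycle of $U_q(A_r^{(1)})$. Put
\[
 C^+=(\id\otimes\epsilon^+)(\sR),\qquad(C^-)^{-1}=(\epsilon^-\otimes\id)(G\sR G^{-1}),\qquad M^0=\prod_\nu x_\nu^{s(\cdot,\zeta^\nu)} .
\]
Then the element $M$ defined by \eqref{Mdef} solves the coBoundary equation \eqref{cob}.
\end{theorem}

\begin{proof}
We have $\Delta(M^0)=M_1^0M_2^0$ and $M_1^0(xq^{h_2})=M_1^0S$, so \eqref{M0} holds.

The component of weight $\beta$ of $C^+$ depends on $x$ through the factor $x^{g(\cdot,\beta)}$, and the component of weight $-\beta$ of $C^-$ through $x^{g(\beta,\cdot)}$. This gives \eqref{shift}. For $\sR'=G\sR G^{-1}$, the second formula in \eqref{Rcop} becomes $(\id\otimes\Delta_S)\sR'=\sR'_{13}\,\Ad_{G_{23}}^{-1}(\sR'_{12})$. Apply $\epsilon^-$ to the first factor of this identity, and $\epsilon^+$ to the third factor of the first formula in \eqref{Rcop}. In view of \eqref{shift}, the result is \eqref{gl}.

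It remains to check (iii). Write $E_i=E_i^s$ and $F_i=F_i^s$, so that $F_i^{s-g}=F_i\,q^{\mu_i}$. Then
\[
 \sP^{[1]}=z\sum_iE_i\otimes y^{\lambda_i},\qquad\sQ^{[1]}=-(qz)^{-1}\sum_j1\otimes F_j\,y^{\mu_j}.
\]
By \eqref{key}, only $j=i$ and $j=i+1$ contribute to the commutator:
\begin{align*}
 [\sP^{[1]},\sQ^{[1]}]&=q^{-1}\sum_{i,j}\big(1-q^{-(\lambda_i,\alpha_j)}\big)\,E_i\otimes F_j\,y^{\lambda_i+\mu_j}\\
 &=(q-q^{-1})\sum_iE_i\otimes\big(q^{-2}F_i\,y^{2\alpha_i}-F_{i+1}\,y^{2c/n}\big)\\
 &=(q-q^{-1})\sum_iE_i\otimes\big(\uth^-(F_i)-\theta^-(F_i)\big)=b(\sR^{[1]})-a(\sR^{[1]}).
\end{align*}
Theorem \ref{main} now applies.
\end{proof}

\begin{rem}
By Lemma \ref{Lprim}, a solution of \eqref{gl} is determined by its term of degree $\pm1$. Comparing these terms shows that, for the form $s$ of \cite{BRT2} and $z=-q^{r/(r+1)}$, our $C^\pm$ are the elements $\mathfrak C^{[\pm1]}$ of that paper. We do not repeat the computation made there of Baxter's matrix in the evaluation representation.
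\end{rem}

\section{Conclusion}

For elements satisfying \eqref{gl}, the coBoundary equation reduces to finitely many relations, indexed by pairs of simple roots. In type $A_r^{(1)}$ the commutator in (iii) has two terms for each $i$: one is matched by the IRF translation and the other by the rotation of the Dynkin diagram. Since (iii) is also necessary, it can be used to decide which other pairs of data admit a coBoundary of this form. We have not carried out this classification.

\section{Appendix: the normalisation}

Condition \eqref{norm} enters the proof in \cite{BRT2} through the assertion that the elements called $U(x)$ and $\widetilde U(x)$ there reduce to $1$ in degree zero in the first factor. We show that it is necessary, and that it does not follow from the other hypotheses.

\paragraph{Necessity.}
Assume \eqref{cob}, \eqref{M0} and \eqref{H1}, and put $\sQ'=\Ad_{S^{-1}\Lambda^-}(\sQ)$. Since $\Lambda^-=K\Gamma^-_{21}$, we have
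\[
 b\tau(\sQ')=C_1^-(xq^{h_2})^{-1},\qquad\Delta_S(C^-)^{-1}=\sQ'\cdot b\tau(\sQ').
\]
The proof of Lemma \ref{Lminus} uses only these two properties, so $X^-=\prod_kb^k(\sQ'\,b(\sR))$. Applying $\pi_1$ to \eqref{cob2} gives
\[
 \pi_1\big(\Delta_S(M^+)\big)\,(M_2^+)^{-1}=\prod_{k\ge0}b^k(\sQ')\cdot(M_2^-)^{-1}.
\]
The second tensor factor lies in $U_q(\fb_+)$ on the left and in $U_q(\fb_-)$ on the right, so both sides equal $1$.

The right side gives $\sQ'=M_2^-\,b(M_2^-)^{-1}=\sQ$, which is \eqref{norm} for $C^-$. The left side gives $\pi_1\Delta_S(M^+)=M_2^+$. The map $\Theta$ of Lemma \ref{Lplus} commutes with $\pi_1$ and sends $v_2$ to $(\theta^+v)_2$. Since $C^+=M^+\theta^+(M^+)^{-1}$, we get $\pi_1\Delta_S(C^+)=C_2^+$, which is \eqref{norm} for $C^+$.

\paragraph{An example where it fails.}
The elements $C^\pm$ of Section \ref{Sex} satisfy \eqref{H1} and \eqref{H2} with $\Gamma^\pm=K^{\pm1}S_{21}$. Let $D=(y^c)^{2\rho}$. Replace $C^\pm$ by $\Ad_D(C^\pm)$ and $\Gamma^\pm$ by $\Gamma^\pm q^{2\rho\otimes c}$, so that $\Lambda^\pm$ becomes $S\,q^{2c\otimes\rho}$. This conjugates both sides of each equation in \eqref{H1} and \eqref{H2} by $\Delta(D)$, which commutes with every element of total degree zero. These hypotheses therefore still hold, whereas \eqref{norm}, and hence \eqref{cob}, fails.

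\begin{thebibliography}{99}

\bibitem{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy, Ph. Roche, \emph{Universal solutions of quantum dynamical Yang-Baxter equations}, Lett. Math. Phys. 44 (1998).

\bibitem{Bab} O. Babelon, \emph{Universal exchange algebra for Bloch waves and Liouville theory}, Comm. Math. Phys. 139 (1991).

\bibitem{Bax} R. J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain II}, Ann. Phys. 76 (1973).

\bibitem{BRT1} E. Buffenoir, Ph. Roche, V. Terras, \emph{Quantum dynamical coBoundary equation for finite dimensional simple Lie algebras}, arXiv:math/0512500.

\bibitem{BRT2} E. Buffenoir, Ph. Roche, V. Terras, \emph{Universal Vertex-IRF transformation for quantum affine algebras}, arXiv:0707.0955.

\bibitem{Dam} I. Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

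\bibitem{EN} P. Etingof, D. Nikshych, \emph{Vertex-IRF transformations and quantization of dynamical $r$-matrices}, arXiv:math/0103079.

\bibitem{ESS} P. Etingof, T. Schedler, O. Schiffmann, \emph{Explicit quantization of dynamical $r$-matrices for finite dimensional semisimple Lie algebras}, J. Amer. Math. Soc. 13 (2000).

\bibitem{Fe} G. Felder, \emph{Conformal field theory and integrable systems associated to elliptic curves}, Proc. ICM Z\"urich 1994.

\bibitem{FR} I. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. 146 (1992).

\bibitem{JKOS} M. Jimbo, H. Konno, S. Odake, J. Shiraishi, \emph{Quasi-Hopf twistors for elliptic quantum groups}, arXiv:q-alg/9712029.

\bibitem{JMO} M. Jimbo, T. Miwa, M. Okado, \emph{Solvable lattice models whose states are dominant integral weights of $A_{n-1}^{(1)}$}, Lett. Math. Phys. 14 (1987).

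\bibitem{Kal} A. Kalmykov, \emph{Yangians, mirabolic subalgebras, and Whittaker vectors}, SIGMA 21 (2025), 025, arXiv:2310.06669.

\bibitem{KT} S. Khoroshkin, V. Tolstoy, \emph{The universal $R$-matrix for quantum untwisted affine Lie algebras}, Funct. Anal. Appl. 26 (1992).

\bibitem{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{Res} N. Reshetikhin, \emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras}, Lett. Math. Phys. 20 (1990).

\bibitem{Sev} A. Sevostyanov, \emph{Regular nilpotent elements and quantum groups}, arXiv:math/9812107.

\end{thebibliography}

\end{document}
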